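\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Equivariant wave maps with smooth radiation]{A short proof that
equivariant wave maps cannot blow up with smooth radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jendrej, Yin and Zhao proved that a $k$-equivariant wave map
$\R^{1+2}\to\bbS^2$, $k\ge2$, cannot blow up in finite time with radiation in
$H^3\times H^2$. We give a short proof of their theorem, which applies to
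$H^s\times H^{s-1}$ for every $s>11/4$. Like theirs, it starts from soliton
resolution. We then replace the modulation analysis by one explicit
multiplier, for which the potential terms form a nonnegative integral of
Bogomol'nyi squares. No linearization, coercivity estimate or computation of
bubble interactions is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and main results}

A wave map $\Psi:\R^{1+2}\to\bbS^2\subset\R^3$ is a solution of
\begin{equation}\label{eq:WM-general}
\p_t^2\Psi-\Delta\Psi=\big(|\nabla\Psi|^2-|\p_t\Psi|^2\big)\Psi .
\end{equation}
It is called $k$-equivariant, for an integer $k\ge1$, if
\begin{equation}\label{eq:ansatz}
\Psi(t,re^{i\theta})=\big(\sin u(t,r)\cos k\theta,\ \sin u(t,r)\sin k\theta,\
\cos u(t,r)\big).
\end{equation}
The polar angle $u$ then satisfies
\begin{equation}\label{eq:WM}
u_{tt}-u_{rr}-\frac1ru_r+\frac{k^2}{r^2}\sin u\cos u=0,
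\end{equation}
and the pair $\vec u=(u,u_t)$ has the conserved energy
\[
E(\vec u)=\pi\int_0^\infty\Big(u_t^2+u_r^2+\frac{k^2}{r^2}\sin^2u\Big)r\,\ud r .
\]
For $\ell,m\in\Z$, let $\E_{\ell,m}$ be the set of finite energy pairs whose
first component tends to $\ell\pi$ as $r\to0$ and to $m\pi$ as $r\to\infty$.
Distances in these sets are measured by the norm
\[
\|(v_0,v_1)\|_\E^2=\int_0^\infty
\Big(v_1^2+(\p_rv_0)^2+\frac{k^2}{r^2}v_0^2\Big)r\,\ud r .
\]
Up to a sign and a multiple of $\pi$, the nonconstant stationary solutions of
finite energy are the \emph{bubbles}
$Q_\lambda(r)=2\arctan((r/\lambda)^k)$, $\lambda>0$.

The Cauchy theory of \eqref{eq:WM} is due to Shatah and Tahvildar-Zadeh
\cite{STZ92,STZ94}. Struwe \cite{Struwe} showed that a singularity must
concentrate a bubble. Solutions that blow up in finite time were constructed
in \cite{KST,RS,RR}, and with several bubbles in \cite{JKr,KP}.

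Suppose that $\vec u$ blows up at a time $T_+<\infty$. Away from the origin,
$\vec u(t)$ converges in the energy norm, as $t\to T_+$, to a finite energy
pair $\vec u_0^*$ called the \emph{radiation}. We write $\vec u^*(t)$ for the
solution of \eqref{eq:WM} with $\vec u^*(T_+)=\vec u_0^*$. The soliton
resolution theorem says that $\vec u(t)-\vec u^*(t)$ is asymptotically a sum
of bubbles at separated scales. It was proved along a sequence of times in
\cite{Cote,JiaKenig}, and for all times in \cite{DKMM} ($k=1$) and \cite{JL}
(all $k$).

Jendrej, Yin and Zhao \cite{JYZ} discovered that for $k\ge2$ the radiation is
never smooth. The case $s=3$ of the following statement is their main result,
\cite[Theorem 1.1]{JYZ}.

\begin{thm}\label{thm:main}
Let $k\ge2$ and $s>11/4$. Let $\vec u(t)\in\E_{\ell,m}$ be a solution of
\eqref{eq:WM} that blows up at a time $T_+<\infty$, and let $(\Psi_0,\Psi_1)$
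be the Cauchy data for \eqref{eq:WM-general} associated with its radiation
$\vec u_0^*$ by \eqref{eq:ansatz}. Then the condition
\begin{equation}\label{eq:hyp}
\Psi_0-(0,0,(-1)^m)\in H^s(\R^2;\R^3),\qquad \Psi_1\in H^{s-1}(\R^2;\R^3)
\end{equation}
cannot hold.
\end{thm}

\begin{rem}
The contribution of this paper is the proof. It uses the Cauchy theory, the
Strichartz estimate for the free wave equation, and soliton resolution, all
recalled in Section~\ref{sec:prelim}. It uses no lemma of \cite{JYZ}, and none
of the multi-bubble estimates from \cite{JL} on which that paper relies. The
lower exponent is a by-product, and we do not claim that $11/4$ is sharp.
\end{rem}

\begin{rem}
The assumption $k\ge2$ enters only in Lemma~\ref{lem:radiation}. The theorem
fails for $k=1$ by \cite{JLR}. It also has no direct analog in infinite time,
where bubbles can concentrate without any radiation \cite{J19,HK}.
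\end{rem}

\subsection{Strategy of the proof}\label{sec:strategy}

Assume \eqref{eq:hyp} and let $w=u-u^*$. We follow three quantities: the $L^2$
norm $D$ of $w_t$, the $L^2$ norm $L$ of $\sin w$, and the difference $X$
between the energy of $w$ and that of its $N$ bubbles. They tend to zero at
$T_+$, and elementary estimates give
\[
|L'|\le D,\qquad |X'|\le2\mu LD,
\]
where $\mu\in L^2_t$ measures the size of $r^{-2}\sin u^*$. If $N=1$, the
Bogomol'nyi bound \cite{Bog} gives $D^2\le2X$, and Gronwall's lemma finishes
the proof. For $N\ge2$ that inequality is lost, because the interaction energy
of the bubbles can be negative. We recover it up to a time derivative, by
constructing a function $\psi$ with
\[
\psi'\ge\tfrac1{10}D^2-X-\mu L^2,\qquad |\psi|\le\tfrac1{40}LD .
\]
It follows in a few lines that $L(t)^{-2}\int_t^{T_+}D^2$ is nonincreasing.
This is absurd, since it is at least $(T_+-t)^{-1}$.

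The following heuristic explains the choice of $\psi$. In the variable
$x=k\log r$ the bubbles are kinks at positions $y_1<\dots<y_N$, with an
interaction energy of the form $\sum_jc_je^{y_j-y_{j+1}}$. Whatever the signs
of the $c_j$, the vector field $\sum_j(N-j)\p_{y_j}$ reproduces this energy,
and it does not move the widest bubble. We therefore use a multiplier that is
close to $(N-j)w_x$ on the $j$-th bubble. Suitable multiples of
$w_x\pm\sin w$ join these pieces, and a small correction between the bubbles
makes the resulting identity exact.

From \cite{JYZ} we take the plan of combining soliton resolution, the
vanishing of $u^*$ at the origin, and an almost monotone weighted sum over the
inner bubbles. There the sum is built from refined modulation parameters,
following \cite{JL-NLW,DKM}. Energy estimates that exploit a regular radiation
go back to \cite{J16}. Our multiplier also has precedents in the truncated
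virial corrections of \cite{RaSz,J19,JL}, the nonlinear multiplier of Jia and
Kenig \cite{JiaKenig}, and the Morawetz functionals of \cite{RS,HK}, which
rest on the Bogomol'nyi factorization of the linearized operator. Separating
holomorphic from antiholomorphic bubbles is central to Topping's work on
almost harmonic maps \cite{Topping}. The last step is in the spirit of
classical convexity arguments such as \cite{Levine}.

Section~\ref{sec:prelim} recalls known results and derives the equation for
$w$. Section~\ref{sec:positions} locates the bubbles,
Section~\ref{sec:virial} proves the inequalities above, and
Section~\ref{sec:proof} concludes.

\subsection{Notation}

We use the variables
\[
x=k\log r\in\R,\qquad \rho=\rho(x)=r/k,\qquad \p_x=\rho\,\p_r .
\]
Integrals with no indicated domain are over $x\in\R$, and $\|\cdot\|$ is the
norm of $L^2(\R,\ud x)$. Thus
$\|(v_0,v_1)\|_\E^2=k(\|v_0\|_{H^1(\R)}^2+\|\rho v_1\|^2)$. By the
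Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\rho(x)\int_x^\infty|v|\le\sqrt{k/2}\,\|\rho v\| .
\end{equation}
We set $q(x)=2\arctan e^x$, so that
\[
Q_\lambda=q(x-k\log\lambda),\qquad q'=\sin q=\sech x,\qquad \cos q=-\tanh x .
\]
We fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$. The symbol $o(1)$ refers to
$t\to T_+$. Implicit constants never depend on $t$ or on the small parameter
$\eta$ used below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cauchy theory and the radiation}

We use three standard facts.

\begin{enumerate}
\item[(a)] Data in $\E_{\ell,m}$ generate a unique maximal solution
$\vec u\in C(I;\E_{\ell,m})$ of \eqref{eq:WM}. Its energy is conserved, and
the speed of propagation is one \cite{STZ94,SS}.

\item[(b)] Let $s>2$ and $\Psi_\infty\in\bbS^2$. Wave map data with
$(\Psi_0-\Psi_\infty,\Psi_1)\in H^s\times H^{s-1}(\R^2)$ generate a unique
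local solution of \eqref{eq:WM-general} with
$(\Psi-\Psi_\infty,\p_t\Psi)\in C(I;H^s\times H^{s-1})$; see for instance
\cite{KS}. For equivariant data it is, by uniqueness, the map associated with
the solution in (a).

\item[(c)] If $\gamma>3/4$ and $I$ is a bounded interval, then
\[
\|e^{\pm it|\nabla|}v\|_{L^2(I;L^\infty(\R^2))}\lesssim\|v\|_{H^\gamma(\R^2)} .
\]
This follows from Sobolev embedding and the Strichartz estimate \cite{GV} from
$\dot H^{1-1/p_1-2/p_2}$ to $L^{p_1}_tL^{p_2}$, where
$\frac1{p_1}+\frac1{2p_2}=\frac14$ and $p_1>4$ is close to $4$.
\end{enumerate}

From now on we argue by contradiction: $\vec u$ is as in
Theorem~\ref{thm:main}, and \eqref{eq:hyp} holds. We work on an interval
$[T_0,T_+)$ and move $T_0$ closer to $T_+$ when needed.

\begin{lem}\label{lem:radiation}
The functions $u^*_t$ and $u^*_r$ are bounded on $[T_0,T_+]\times(0,\infty)$,
and
\[
\mu(t):=\sup_{r>0}\rho^{-2}|\sin u^*(t,r)|\quad\text{belongs to }L^2(T_0,T_+).
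\]
\end{lem}

\begin{proof}
Let $\Psi^*$ be the map associated with $u^*$. By (b), its first derivatives
are bounded in $H^{s-1}\subset L^\infty$ on $[T_0,T_+]$. This gives the first
claim. Since $H^{s-1}$ is an algebra, $(\p_t^2-\Delta)\Psi^*$ is also bounded
in $H^{s-1}$. Duhamel's formula and (c) with $\gamma=s-2$ then give
$\nabla^2\Psi^*\in L^2_tL^\infty$.

The function $Z=\Psi^*_1+i\Psi^*_2=e^{ik\theta}\sin u^*$, formed from the
first two components of $\Psi^*$, is $C^1$ on $\R^2$. Its Taylor polynomial of
degree one at the origin has the same equivariance as $Z$, but contains only
the angular modes $0$ and $\pm1$. As $k\ge2$, it vanishes. Hence
$|\sin u^*(t,r)|\lesssim r^2\|\nabla^2\Psi^*(t)\|_{L^\infty}$.
\end{proof}

\subsection{Soliton resolution}

We absorb into the radiation the constant multiple of $\pi$ that is written
separately in \cite{JL}. Such a shift changes $(\Psi_0,\Psi_1)$ at most by a
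sign, so it does not affect \eqref{eq:hyp}.

\begin{thm}[{\cite[Theorem 1]{JL}}]\label{thm:src}
Let $\vec u$ be a finite energy solution of \eqref{eq:WM} that blows up at
$T_+<\infty$, with radiation $\vec u_0^*$. There are an integer $N\ge1$, signs
$\iota_1,\dots,\iota_N\in\{-1,1\}$ and positive continuous functions
$\lambda_1(t),\dots,\lambda_N(t)$ such that, with $\lambda_{N+1}(t)=T_+-t$,
\[
\Big\|\vec u(t)-\vec u_0^*-\sum_{j=1}^N\iota_j(Q_{\lambda_j(t)}-\pi,0)\Big\|_\E
+\sum_{j=1}^N\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\to0
\quad\text{as }t\to T_+ .
\]
\end{thm}

\subsection{Subtraction of the radiation}

Let $w=u-u^*$ and $\bar y_j=k\log\lambda_j$. By finite speed of propagation,
\begin{equation}\label{eq:support}
w(t,r)=0\quad\text{for }r\ge T_+-t .
\end{equation}
Since $\|\vec u^*(t)-\vec u_0^*\|_\E\to0$, Theorem~\ref{thm:src} gives
\begin{equation}\label{eq:src}
\Big\|w-\sum_{j=1}^N\iota_j\big(q(\cdot-\bar y_j)-\pi\big)\Big\|_{H^1(\R)}
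+\|\rho w_t\|\to0,
\qquad \bar y_{j+1}-\bar y_j\to\infty\quad(j<N).
\end{equation}
The three quantities from Section~\ref{sec:strategy} are
\[
D=\|\rho w_t\|,\qquad L=\|\rho\sin w\|,\qquad
X=\frac12\int\big(\rho^2w_t^2+w_x^2+\sin^2w\big)-2N .
\]

In the variable $x$, equation \eqref{eq:WM} reads
$\rho^2u_{tt}=u_{xx}-\sin u\cos u$. The identity
$\sin2u-\sin2u^*-\sin2w=-4\sin u\sin u^*\sin w$ therefore gives
\begin{equation}\label{eq:w}
\rho^2w_{tt}=w_{xx}-\sin w\cos w-R,\qquad R=-2\sin u\,\sin u^*\sin w .
\end{equation}
In particular,
\begin{equation}\label{eq:R}
\|R/\rho\|\le2\mu L .
\end{equation}
Let $f$ be a smooth $2\pi$-periodic function vanishing on $\pi\Z$. Multiplying
\eqref{eq:w} by $w_t$, $w_x$ and $f(w)$, and using
$(\rho^2)_x=\frac2k\rho^2$, we obtain
\begin{align}
\tfrac12\p_t\big(\rho^2w_t^2+w_x^2+\sin^2w\big)
&=\p_x(w_tw_x)-w_tR,\label{eq:law1}\\
\p_t\big(\rho^2w_tw_x\big)
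&=\tfrac12\p_x\big(\rho^2w_t^2+w_x^2-\sin^2w\big)
-\tfrac1k\rho^2w_t^2-w_xR,\label{eq:law2}\\
\p_t\big(\rho^2w_tf(w)\big)
&=\p_x\big(w_xf(w)\big)+f'(w)\big(\rho^2w_t^2-w_x^2\big)
-f(w)(\sin w\cos w+R).\label{eq:law3}
\end{align}
For finite energy solutions these identities hold in the sense of
distributions; see Appendix~\ref{sec:appendix}.

\begin{lem}\label{lem:multiplier}
Let $a,b$ be $C^1$ functions of $(t,x)$ such that
$a,b,a_x,b_x,\rho a_t,\rho b_t$ are bounded, locally uniformly in $t$. Let
$M=aw_x+bf(w)$. Then $\int\rho^2w_tM$ is locally absolutely continuous in $t$,
and
\[
-\frac{\ud}{\ud t}\int\rho^2w_tM
=\int\Big(P+K\rho^2w_t^2-\big(a_tw_x+b_tf(w)\big)\rho^2w_t+MR\Big),
\]
where
\begin{align*}
P&=\tfrac12a_x\big(w_x^2-\sin^2w\big)+bf'(w)w_x^2+b_xf(w)w_x
+bf(w)\sin w\cos w,\\
K&=\tfrac1ka+\tfrac12a_x-bf'(w).
\end{align*}
\end{lem}

\begin{proof}
Test \eqref{eq:law2} against $a\chi(|x|/n)$ and \eqref{eq:law3} against
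$b\chi(|x|/n)$, and let $n\to\infty$. All terms are integrable, because
$w_x,\sin w,\rho w_t,R\in L^2(\R)$ locally uniformly in $t$, and $\rho$ is
bounded on the support of $w$.
\end{proof}

\section{Estimates on the positions of the bubbles}\label{sec:positions}

We divide the line into intervals $I_j=(x_{j-1},x_j)$, $1\le j\le N$, each
containing one bubble, by setting
\[
x_0=-\infty,\qquad x_j=\tfrac12(\bar y_j+\bar y_{j+1})\quad(1\le j<N),\qquad
x_N=+\infty .
\]
Define
\[
\sigma_j=(-1)^{N-j+1},\qquad z_j=\sigma_j\cos w,\qquad B_j=w_x-\sigma_j\sin w .
\]
The Bogomol'nyi identity takes the form
\begin{equation}\label{eq:bog}
\tfrac12\big(w_x^2+\sin^2w\big)=\tfrac12B_j^2-\p_xz_j .
\end{equation}
Note that the $\sigma_j$ alternate whatever the signs $\iota_j$ are. For this
reason we never need to distinguish attracting from repelling bubbles.

\begin{lem}\label{lem:positions}
There are $C^1$ functions $y_1,\dots,y_N$ on $[T_0,T_+)$ such that
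$y_j-\bar y_j\to0$ and
\begin{gather}
\|B_j\|_{L^2(I_j)}+\|z_j+\tanh(\cdot-y_j)\|_{L^\infty(I_j)}\to0,
\label{eq:close}\\
\rho(y_N)\le L,\qquad \rho(y_j)|y_j'|\lesssim D .\label{eq:y}
\end{gather}
Moreover, for every $\eta>0$,
\begin{equation}\label{eq:necks}
\int\min(\sin^2w,\eta^2)\lesssim\eta+o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $n_j=-(\iota_j+\dots+\iota_N)$, so that $(-1)^{n_j}=\sigma_j$. By
\eqref{eq:src}, the function $w-n_j\pi-\iota_jq(\cdot-\bar y_j)$ tends to zero
in $H^1(I_j)$, and hence uniformly on $I_j$. This proves \eqref{eq:close} with
$\bar y_j$ in place of $y_j$. It also shows that
$\delta_j:=|\sin w|-\sech(\cdot-\bar y_j)$ tends to zero in
$L^2\cap L^\infty(I_j)$. Integrating the inequality
$\min(\sin^2w,\eta^2)\le2\eta\sech(\cdot-\bar y_j)+2\delta_j^2$ over $I_j$
gives \eqref{eq:necks}.

The function $S(t,x)=\int_x^\infty\sin^2w$ is $C^1$ and nonincreasing in $x$.
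For every fixed $c\in\R$ we have $S(t,\bar y_j+c)\to2(N-j)+1-\tanh c$.
Therefore the equation
\[
S(t,y_j)=2(N-j)+1
\]
has a solution, and all its solutions satisfy $y_j-\bar y_j=o(1)$ and
$S_x(t,y_j)=-1+o(1)$. The solution is thus unique, and it is $C^1$ by the
implicit function theorem. Now \eqref{eq:close} follows, and
$L^2\ge\rho(y_N)^2S(t,y_N)=\rho(y_N)^2$. Finally,
\[
y_j'\sin^2w(t,y_j)=\int_{y_j}^\infty w_t\sin2w,
\]
and \eqref{eq:CS} gives the bound on $y_j'$.
\end{proof}

\section{Energy and virial estimates}\label{sec:virial}

\subsection{Energy estimate}

\begin{lem}\label{lem:energy}
The functions $D$, $L$ and $X$ tend to zero as $t\to T_+$. Moreover, $L$ is
positive and $C^1$, $X$ is locally absolutely continuous, and
\[
|L'|\le D,\qquad |X'|\le2\mu LD .
\]
\end{lem}

\begin{proof}
We have $D\to0$ by \eqref{eq:src}, and $0<L\lesssim T_+-t$ by \eqref{eq:y} and
\eqref{eq:support}. Integrating \eqref{eq:bog} over each $I_j$ and using
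\eqref{eq:close} gives $X\to0$. The bound on $L'$ follows from
$LL'=\int\rho^2w_t\sin w\cos w$.

Subtract from \eqref{eq:law1} the same identity for $u$, which has no source
term. By Lemma~\ref{lem:radiation}, the resulting flux
\[
w_tw_x-u_tu_x=-u_t^*w_x-\rho u_tu^*_r
\]
is bounded in $L^2(\R)$. We may therefore test against $\chi(|x|/n)$ and let
$n\to\infty$. Since the energy of $u$ is constant, we get $X'=-\int w_tR$. Now
apply \eqref{eq:R}.
\end{proof}

\subsection{The multiplier}

Our multiplier is a sum $M=M_0+M_1$.

\emph{The main part.} Since
$\frac34\int_0^\infty(1-\tanh x)\,\ud x=\frac34\log2>\frac12$, we can fix
$A>0$ and a smooth nonincreasing function $\varphi$ on $\R$ such that
\[
\varphi=\tfrac12\ \text{ on }(-\infty,-A],\qquad
\varphi=0\ \text{ on }[0,\infty),\qquad
|\varphi'(x)|\le\tfrac34\big(1-|\tanh x|\big).
\]
Set
\[
\phi_j=\varphi(x-y_j)-\varphi(y_j-x)\quad(j<N),\qquad \phi_N=\varphi(x-y_N),
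\]
and write $\phi_j'=\p_x\phi_j$. Then $\phi_j'$ is supported in
$|x-y_j|\le A$, and
\begin{equation}\label{eq:phi}
|\phi_j|\le\tfrac12,\qquad (x-y_j)\phi_j\le0,\qquad
|\phi_j'|\le\tfrac34\big(1-|\tanh(x-y_j)|\big).
\end{equation}
We define
\begin{equation}\label{eq:M0}
M_0=(N-j)w_x+\phi_jB_j\quad\text{on }I_j .
\end{equation}
In other words, $M_0=aw_x+b\sin w$, where $a=N-j+\phi_j\ge0$ and
$b=-\sigma_j\phi_j$ on $I_j$. On both sides of $x_j$, $1\le j<N$, these
formulas give the same constants $a=N-j-\frac12$ and $b=\frac12\sigma_j$. Hence
$a$ and $b$ are $C^1$ in $(t,x)$.

\emph{The correction.} Let $0<\eta<\frac12\sech A$ be a small constant, to be
fixed later. Consider the odd function
\[
G(z)=-\tfrac12\sgn(z)\,(1-|z|)^2\,\chi\big((1-z^2)/\eta^2\big),
\qquad z\in[-1,1].
\]
It vanishes for $1-z^2\ge\eta^2$. Since $\chi\le1$ and $\chi'\le0$,
\begin{equation}\label{eq:G}
G'(z)\le1-|z| .
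\end{equation}
Define
\[
h(w)=\frac{G(\cos w)}{\sin w},\qquad g(w)=h'(w)-h(w)\cot w,\qquad
\alpha(t,x)=\int_x^\infty g(w),
\]
and
\begin{equation}\label{eq:M1}
M_1=\alpha w_x+h(w).
\end{equation}
The function $h$ is $\pi$-periodic, and for $|w|\le\pi/2$ it equals
$-\frac12(1-\cos w)\tan(w/2)\chi(\eta^{-2}\sin^2w)$. So it is smooth and
supported in $|\sin w|\le\eta$, and $|h^{(n)}(w)|\lesssim|\sin w|^{3-n}$ for
$n=0,1,2$. Consequently,
\begin{equation}\label{eq:h}
|h(w)|\lesssim\eta|\sin w|,\qquad
|h'(w)|+|g(w)|\lesssim\min(\sin^2w,\eta^2),\qquad |g'(w)|\lesssim\eta .
\end{equation}
The weight $\alpha$ is $C^1$, with $\alpha_x=-g(w)$ and
$\alpha_t=\int_x^\infty g'(w)w_t$. From \eqref{eq:h}, \eqref{eq:necks} and
\eqref{eq:CS} we obtain, uniformly in $x$,
\begin{equation}\label{eq:alpha}
|\alpha|\lesssim\eta+o(1),\qquad \rho|\alpha|\lesssim\eta L,\qquad
\rho|\alpha_t|\lesssim\eta D .
\end{equation}

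Lemma~\ref{lem:multiplier} thus applies to $M_0$, with $f=\sin$, and to $M_1$,
with $f=h$ and weights $\alpha$ and $1$. We denote the corresponding densities
by $P_0,K_0$ and $P_1,K_1$.

\subsection{The potential terms}

The next inequality is the main point of the proof. It holds with no error
term.

\begin{lem}\label{lem:potential}
For $t$ close to $T_+$,
\[
\int\Big(P_0+P_1+\tfrac12\big(w_x^2+\sin^2w\big)\Big)\ge2N .
\]
\end{lem}

\begin{proof}
We show that each $I_j$ contributes at least $2$. Fix $j$, and drop the index
from $\sigma_j,\phi_j,z_j,B_j$. Using \eqref{eq:bog} and $\sin^2w=1-z^2$, we
find
\begin{align*}
P_0&=\tfrac12\phi'\big(w_x^2-2\sigma w_x\sin w-\sin^2w\big)
-\phi z\big(w_x^2+\sin^2w\big)\\
&=\big(\tfrac12\phi'-\phi z\big)B^2-\p_x\big(\phi(1-z^2)\big).
\end{align*}
Differentiating $h(w)\sin w=G(\cos w)$ gives
$h'+h\cot w=-G'(\cos w)=-G'(z)$, because $G'$ is even. By the choice of $g$
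and by \eqref{eq:bog},
\begin{align*}
P_1&=\big(h'-\tfrac12g\big)w_x^2+\big(h\cot w+\tfrac12g\big)\sin^2w\\
&=-\tfrac12G'(z)\big(w_x^2+\sin^2w\big)=-\tfrac12G'(z)B^2+\p_xG(z).
\end{align*}
Adding these two identities to \eqref{eq:bog}, we obtain
\begin{equation}\label{eq:key}
P_0+P_1+\tfrac12\big(w_x^2+\sin^2w\big)
=\tfrac12\big(1-2\phi z+\phi'-G'(z)\big)B^2+\p_xF,
\end{equation}
where $F=G(z)-z-\phi(1-z^2)$.

The coefficient of $B^2$ is nonnegative. Indeed, as $|\phi|\le\frac12$, it
suffices to check that
\[
|\phi'|+G'(z)\le1-|z| .
\]
For $|x-y_j|>A$ we have $\phi'=0$, and this is \eqref{eq:G}. For
$|x-y_j|\le A$ and $t$ close to $T_+$, \eqref{eq:close} and \eqref{eq:phi}
give $|\phi'|\le1-|z|$. They also give $1-z^2>\eta^2$, so that $G'(z)=0$.

It remains to evaluate $F$ at the ends of $I_j$. At the left end,
$\phi=\frac12$ and $z=1-o(1)$ by \eqref{eq:close}. The cutoff in $G$ therefore
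equals one, and
\[
F=-\tfrac12(1-z)^2-z-\tfrac12(1-z^2)=-1 .
\]
At the right end, if $j<N$, we have $\phi=-\frac12$ and $z=-1+o(1)$, and the
same computation gives $F=1$. If $j=N$, then $z=-1$ for large $x$ by
\eqref{eq:support}, and again $F=1$. Hence $\int_{I_j}\p_xF=2$.
\end{proof}

\subsection{Virial estimate}

\begin{prop}\label{prop:virial}
If $\eta$ is small enough, the function $\psi=-\int\rho^2w_tM$ satisfies
\[
|\psi|\le\tfrac1{40}LD,\qquad \psi'\ge\tfrac1{10}D^2-X-\mu L^2
\]
for almost every $t$ close to $T_+$. The first bound holds for every such $t$.
\end{prop}

\begin{proof}
On $I_N$, the multiplier $M_0=\phi_NB_N$ is supported in $x\le y_N$. On the
other intervals, $\rho\le\rho(x_{N-1})=o(1)\rho(y_N)$. Since $\|w_x\|$ and
$\|\sin w\|$ are bounded, \eqref{eq:close} and \eqref{eq:y} give
$\|\rho M_0\|=o(1)L$. By \eqref{eq:h} and \eqref{eq:alpha},
$\|\rho M_1\|\lesssim\eta L$. For $\eta$ small and $t$ close to $T_+$ we thus
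have $\|\rho M\|\le\frac1{40}L$. Together with \eqref{eq:R}, this yields
\[
|\psi|\le\tfrac1{40}LD,\qquad \Big|\int MR\Big|\le\mu L^2 .
\]

Lemma~\ref{lem:potential} says that $\int(P_0+P_1)\ge\frac12D^2-X$. On $I_j$
we have $a_tw_x+b_t\sin w=-y_j'\phi_j'B_j$. So Lemma~\ref{lem:multiplier}
gives
\[
\psi'\ge\int\big(\tfrac12+K_0+K_1\big)\rho^2w_t^2
+\sum_{j=1}^Ny_j'\int_{I_j}\phi_j'B_j\,\rho^2w_t
-\int\alpha_tw_x\,\rho^2w_t-X-\mu L^2 .
\]
We estimate the first three terms. On $I_j$, by $a\ge0$, \eqref{eq:phi} and
\eqref{eq:close},
\[
K_0=\tfrac1ka+\tfrac12\phi_j'+\phi_jz_j\ge-\tfrac38-o(1).
\]
By \eqref{eq:h} and \eqref{eq:alpha},
\[
|K_1|=\big|\tfrac1k\alpha-\tfrac12g(w)-h'(w)\big|\lesssim\eta+o(1).
\]
On the support of $\phi_j'$ we have $\rho\lesssim\rho(y_j)$. By \eqref{eq:y}
and \eqref{eq:close}, the $j$-th term of the sum is therefore
$O(D^2\|B_j\|_{L^2(I_j)})=o(1)D^2$. The term containing $\alpha_t$ is
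$O(\eta D^2)$ by \eqref{eq:alpha}. Altogether,
\[
\psi'\ge\big(\tfrac18-C\eta-o(1)\big)D^2-X-\mu L^2 .
\]
We fix $\eta$ small and then take $t$ close to $T_+$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $t$ close to $T_+$, set
\[
J(t)=\int_t^{T_+}D(t')^2\,\ud t',\qquad \tau=T_+-t,\qquad
\mu_0=\|\mu\|_{L^2(T_0,T_+)} .
\]
We integrate the bounds of Lemma~\ref{lem:energy} backward from $T_+$ and use
the Cauchy--Schwarz inequality. For $t\le t'<T_+$, this gives
\begin{equation}\label{eq:LX}
L(t')^2\le\tau J(t),\qquad |X(t')|\le2\mu_0\tau^{1/2}J(t).
\end{equation}
By Proposition~\ref{prop:virial}, $\psi\to0$ as $t\to T_+$, and
\[
\tfrac1{10}J(t)\le-\psi(t)+\int_t^{T_+}\big(|X|+\mu L^2\big)\,\ud t'
\le\tfrac1{40}L(t)D(t)+3\mu_0\tau^{3/2}J(t).
\]
Once $3\mu_0\tau^{3/2}\le\frac1{20}$, we conclude that $2J\le LD$. Since
$|L'|\le D$,
\[
\Big(\frac J{L^2}\Big)'=-\frac{D^2}{L^2}-\frac{2JL'}{L^3}
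\le\frac{D(2J-LD)}{L^3}\le0 .
\]
Thus $J/L^2$ stays bounded as $t\to T_+$. But \eqref{eq:LX} gives
$J/L^2\ge(T_+-t)^{-1}$. This contradiction proves Theorem~\ref{thm:main}.
\qed

\appendix

\section{The local identities in the energy class}\label{sec:appendix}

We justify \eqref{eq:law1}--\eqref{eq:law3}. On the open set
$\{T_0<t<T_+,\ r>0\}$, the function $w$ is continuous and belongs to
$H^1_{\mathrm{loc}}$. It satisfies
\[
w_{tt}-w_{rr}=r^{-1}w_r-\rho^{-2}(\sin w\cos w+R)\in L^2_{\mathrm{loc}} .
\]
Let $w^\epsilon$ be a mollification of $w$ in the variables $(t,r)$. Then
$w^\epsilon\to w$ locally uniformly and in $H^1_{\mathrm{loc}}$. Mollification
commutes with $\p_t^2-\p_r^2$, so
\[
\rho^2w^\epsilon_{tt}-w^\epsilon_{xx}
=\rho^2\big(w^\epsilon_{tt}-w^\epsilon_{rr}-r^{-1}w^\epsilon_r\big)
\to-\sin w\cos w-R\quad\text{in }L^2_{\mathrm{loc}} .
\]
Multiply the left side by $w^\epsilon_t$, $w^\epsilon_x$ or $f(w^\epsilon)$,
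and rearrange by the product rule. Every resulting term converges in
$L^1_{\mathrm{loc}}$, or is a derivative of a term that does. Passing to the
limit, and applying the chain rule to $\sin^2w$, gives the three identities.
The same argument applies to $u$, with $R=0$.

\end{document}
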